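\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Admissible transverse surgery and tightness]{An elementary proof that admissible transverse surgery does not preserve tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Etnyre's theorem that infinitely many closed, universally tight contact 3-manifolds can be made overtwisted by one admissible transverse surgery. The examples are explicit quotients of the standard contact $\R^3$. The surgery turns a neighborhood of a Klein bottle into a solid torus, and a meridian disk of that solid torus extends to an overtwisted disk. Beyond the definition of the surgery, the only input from contact topology is Bennequin's theorem.
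\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic problem in 3-dimensional contact geometry is to decide which surgery operations keep a tight contact structure tight. Wand proved that Legendrian surgery on a closed manifold is such an operation \cite{wand}. Its counterpart for transverse knots is Gay's \emph{admissible transverse surgery} \cite{gay}, which leads to the following question.

\begin{question}
\label{ques:tight}
Can an admissible transverse surgery on a closed, tight contact manifold be overtwisted?
\end{question}

Colin showed that this can happen for open manifolds \cite{colin}. Baldwin and Etnyre then settled Question~\ref{ques:tight} in a strong form.

\begin{theorem}[Baldwin and Etnyre 2013, \cite{be}]
\label{thm:main}
Infinitely many closed, universally tight contact 3-manifolds contain a transverse knot on which some admissible transverse surgery is overtwisted.
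\end{theorem}

Their proof starts from genus one open books with pseudo-Anosov monodromy. Universal tightness comes from a theorem of Colin and Honda \cite{ch}, which rests on contact homology and the residual finiteness of 3-manifold groups. The surgery is identified with capping off a binding component, and overtwistedness follows from the right-veering criterion of Honda, Kazez and Mati\'c \cite{hkm}. Conway, Kaloti and Kulkarni later found examples with planar pages \cite{ckk}. For these, tightness follows from work of Ito and Kawamuro \cite{ik}, but universal tightness is again deduced from \cite{ch}.

In this paper, we prove Theorem~\ref{thm:main} by a direct construction that uses no open books, holomorphic curves or convex surfaces. Below, we present the examples, sketch the argument and indicate where its ingredients come from.

\subsection{The Examples and The Main Theorem}
\label{ssec:outline}

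Let $T^2=\R^2/\Z^2$ have coordinates $(x,y)$, and let $z$ be the last coordinate on $T^2\times\R$. For an integer $n\geq 0$, set
\begin{equation}
\label{eqn:alpha}
\alpha_n=\cos(\pi z)\,(dx-nz\,dy)-\sin(\pi z)\,dy.
\end{equation}
We define $(M_n,\xi_n)$ to be the quotient of $(T^2\times\R,\ker\alpha_n)$ by the group generated by
\begin{equation}
\label{eqn:group}
\sigma(x,y,z)=(x+\tfrac12,\,-y,\,-z)
\quad\text{and}\quad
\tau(x,y,z)=(x+4ny,\,y,\,z+4),
\end{equation}
and we let $K\subset M_n$ be the image of the circle $\{y=z=0\}$. Theorem~\ref{thm:main} is a consequence of the following more precise statement.

\begin{theorem}
\label{thm:examples}
For every $n\geq0$, the pair $(M_n,\xi_n)$ is a closed contact 3-manifold, $K$ is a transverse knot, and the following hold.
\begin{enumerate}
\item $H_1(M_n;\Z)\cong\Z/8n\Z\oplus\Z/2\Z\oplus\Z/2\Z$.
\item The universal cover of $(M_n,\xi_n)$ is the standard contact $\R^3$.
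\item There is a framing of $K$ such that, for every integer $k\geq0$, an admissible transverse $\frac{k}{2k+1}$-surgery on $K$ is overtwisted.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are short computations. For part (3), let $W\subset M_n$ be the image of $\{|z|\leq\frac12\}$, a twisted interval bundle over the Klein bottle. The circles in the $x$-direction give $W$ a Seifert fibration over the disk with two singular fibers, one of which is $K$. We show that {\bf (A)} $K$ has standard neighborhoods in $W$ large enough to make all of the slopes $\frac{k}{2k+1}$ admissible, and that {\bf (B)} surgery along such a slope replaces $K$ by a regular fiber, and so turns $W$ into a solid torus. Just outside $W$, the characteristic foliations of the tori $\{z=\text{constant}\}$ run through every slope. One of these is the meridional slope of the new solid torus, and this produces an overtwisted disk.

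\begin{remark}
The manifolds $M_n$ are Seifert fibered. The open books in \cite{be,ckk} also yield hyperbolic examples, with applications to fillability and taut foliations. Those results are separate from Theorem~\ref{thm:main}, and we do not reprove them.
\end{remark}

\subsection{Relation to Earlier Constructions}

The ingredients above are classical. Circle-invariant contact structures go back to Lutz \cite{lutz}. Forms of the type $f(z)\,dx+g(z)\,dy$ are a standard source of universally tight structures, as in Giroux's work on torus bundles \cite{giroux}, and Ghiggini studied related structures on Seifert fibered spaces with four singular fibers \cite{ghiggini}. Finding an overtwisted disk by enlarging a solid torus until the meridional slope appears is a familiar argument, used for instance by Etnyre and Honda \cite{eh}. Closest in spirit are the constructions of Gay \cite{gay2} and Wendl \cite{wendl}, in which symplectic handle attachments convert Giroux torsion, or more generally planar torsion, into overtwistedness. Our contribution is the observation that, next to a Klein bottle, a single admissible surgery on a knot has this effect, and that this configuration occurs in closed quotients of the standard $\R^3$.

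\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions and reviews admissible transverse surgery. In Section~\ref{sec:examples}, we prove parts (1) and (2) of Theorem~\ref{thm:examples}. In Section~\ref{sec:surgery}, we establish {\bf (A)} and {\bf (B)} and finish the proofs of Theorems~\ref{thm:examples} and~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

On the boundary of a solid torus with meridian $\mu$ and chosen longitude $\lambda$, a curve in the class $\pm(q\lambda+p\mu)$ has \emph{slope} $p/q$. This is the convention of \cite{be}.

\subsection{Tightness}

An \emph{overtwisted disk} in $(M,\xi)$ is an embedded disk $D$ whose tangent plane equals $\xi$ at every point of $\partial D$. A contact manifold is \emph{overtwisted} if it contains such a disk and \emph{tight} otherwise. It is \emph{universally tight} if its universal cover is tight. Since disks lift to covers, the manifold itself and all of its covers are then tight.

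\begin{theorem}[Bennequin 1983, \cite{bennequin}]
\label{thm:bennequin}
The standard contact structure $\ker(du-v\,dz)$ on $\R^3$, with coordinates $(u,v,z)$, is tight. \qed
\end{theorem}

\subsection{Admissible Transverse Surgery}
\label{ssec:adm}

Let $(r,\theta)$ be polar coordinates on the open disk of radius $\pi$, and let $\phi\in\R/2\pi\Z$. The product of this disk and this circle carries the contact structure
\[
\xi_{\rm rot}=\ker(\cos r\,d\phi+r\sin r\,d\theta).
\]
Away from the core, we can write
\[
\xi_{\rm rot}=\ker\big(d\theta-s(r)\,d\phi\big),\qquad s(r)=-\frac{\cot r}{r}.
\]
Take $\mu$ in the $\theta$-direction and $\lambda$ in the $\phi$-direction. The torus of radius $r$ then has a linear characteristic foliation of slope $s(r)$. The function $s$ is an increasing diffeomorphism from $(0,\pi)$ to $\R$, and we write $S_a$ for the contact solid torus $\{r\leq s^{-1}(a)\}$.

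A \emph{standard neighborhood} of a framed transverse knot $K\subset(M,\xi)$ is a neighborhood $N$ identified with some $S_a$ by a contactomorphism taking $K$ to the core and the framing to $\lambda$. Given such an $N$ and a rational number $b<a$, one performs \emph{admissible transverse $b$-surgery} by deleting the interior of $S_b\subset N$ and collapsing each leaf of the characteristic foliation of $\partial S_b$ to a point. The result is a smooth contact manifold; see \cite{gay,lerman} and \cite[Section 2.1]{be}. The neighborhood $N$ is part of the data of the surgery.

We need only two features of this definition. First, $N$ is replaced by a solid torus whose meridian has slope $b$ on $\partial N$. Second, the contact structure outside $N$ is unchanged.

\section{The examples}
\label{sec:examples}

In this section, we check that the $(M_n,\xi_n)$ are distinct, closed and universally tight. Fix $n\geq0$, and let $G$ be the group of diffeomorphisms of $T^2\times\R$ generated by the maps in \eqref{eqn:group}.

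\begin{lemma}
\label{lem:manifold}
The quotient $M_n=(T^2\times\R)/G$ is a closed 3-manifold containing $(T^2\times(-2,2))/\sigma$ as an open subset, and $H_1(M_n;\Z)\cong\Z/8n\Z\oplus\Z/2\Z\oplus\Z/2\Z$.
\end{lemma}

\begin{proof}
We have $\sigma^2=1$ and $\sigma\tau\sigma^{-1}=\tau^{-1}$. Thus $G$ is infinite dihedral, and its elements are
\begin{align*}
\tau^j(x,y,z)&=(x+4njy,\,y,\,z+4j),\\
\tau^j\sigma(x,y,z)&=(x+\tfrac12-4njy,\,-y,\,4j-z),
\end{align*}
for $j\in\Z$. The last coordinate shows that the action is properly discontinuous and cocompact, that $\tau^j$ has no fixed points for $j\neq0$, and that every element other than $1$ and $\sigma$ moves $T^2\times(-2,2)$ off itself. At a fixed point of $\tau^j\sigma$ we would have $2y=0$ in $\R/\Z$, hence $4njy=0$, hence $x+\frac12=x$, which is impossible. So the action is free, and the first two claims follow.

The group $\pi_1(M_n)$ is an extension of $G$ by $\Z^2$. As a group of deck transformations of $\R^3$, it is generated by the unit translations $X,Y$ in the $x$- and $y$-directions and by the maps $\tilde\sigma,\tilde\tau$ given by the formulas \eqref{eqn:group}. The relations of the extension say that $X$ is central and that
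\[
\tilde\sigma Y\tilde\sigma^{-1}=Y^{-1},\qquad
\tilde\tau Y\tilde\tau^{-1}=X^{4n}Y,\qquad
\tilde\sigma^2=X,\qquad
\tilde\sigma\tilde\tau\tilde\sigma^{-1}=\tilde\tau^{-1}.
\]
The abelianization is therefore generated by $\tilde\sigma,Y,\tilde\tau$, subject to $8n\tilde\sigma=2Y=2\tilde\tau=0$.
\end{proof}

\begin{proposition}
\label{prop:utight}
The form $\alpha_n$ descends to a contact form on $M_n$, and the universal cover of $(M_n,\xi_n)$ is the standard contact $\R^3$. In particular, $\xi_n$ is universally tight.
\end{proposition}

\begin{proof}
Each of $\cos(\pi z)$, $dx-nz\,dy$ and $\sin(\pi z)\,dy$ is invariant under $\sigma$ and $\tau$, so $\alpha_n$ descends. On the universal cover $\R^3$, write $\alpha_n=f(z)\,dx+g(z)\,dy$, where $f=\cos(\pi z)$ and $g=-nz\cos(\pi z)-\sin(\pi z)$. Then
\[
f'g-fg'=\pi+n\cos^2(\pi z)>0.
\]
Hence $u=fx+gy$, $v=f'x+g'y$ and $z$ are global coordinates on $\R^3$. In these coordinates $\alpha_n=du-v\,dz$, and Theorem~\ref{thm:bennequin} applies.
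\end{proof}

\section{Surgery on the examples}
\label{sec:surgery}

From now on, we work in the subset $(T^2\times(-2,2))/\sigma$ of $M_n$. Wherever $\cos(\pi z)\neq0$, formula \eqref{eqn:alpha} gives
\begin{equation}
\label{eqn:w}
\xi_n=\ker(dx-w\,dy),\qquad w=w(z)=nz+\tan(\pi z).
\end{equation}
The function $w$ maps each of the intervals $(-\frac12,\frac12)$ and $(\frac12,\frac32)$ diffeomorphically onto $\R$. The first interval will supply the standard neighborhoods of $K$, and the second will supply the overtwisted disk.

Let $S^1=\R/\Z$ be the $x$-circle. We call the image in $M_n$ of a circle $S^1\times\{(y,z)\}$ a \emph{fiber}. Consider the rectangles
\[
Q=[-\tfrac14,\tfrac14]\times[-\tfrac12,\tfrac12]
\quad\text{and}\quad
Q'=[\tfrac14,\tfrac34]\times[-\tfrac12,\tfrac12]
\]
in the $(y,z)$-cylinder. The map $(y,z)\mapsto(-y,-z)$ acts on each of them as a half turn about its center. The sets
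\[
V=(S^1\times Q)/\sigma\quad\text{and}\quad V'=(S^1\times Q')/\sigma
\]
are the mapping tori of these half turns, so they are solid tori. Their union is
\[
W=(T^2\times[-\tfrac12,\tfrac12])/\sigma.
\]
Since $\sigma$ exchanges $\{y=\frac14\}$ and $\{y=-\frac14\}$, their intersection is a single annulus $A$, whose core is a fiber. The core of $V$ is $K$, which is transverse because $\alpha_n=dx$ along it.

\subsection{Large Standard Neighborhoods}

In the coordinates $(y,w)$, the interior of $Q$ is the infinite strip $\{|y|<\frac14\}$, which contains ellipses of arbitrarily large area. This is the reason for {\bf (A)}.

\begin{lemma}
\label{lem:nbhd}
The knot $K$ has a framing with the following property. For every $a<\frac12$, there is a disk $E\subset\operatorname{int}Q$, invariant under the half turn, such that $N=(S^1\times E)/\sigma$ is a standard neighborhood $S_a$ of $K$, and the fibers on $\partial N$ have slope $\frac12$.
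\end{lemma}

\begin{proof}
We first change the radial coordinate on $S_a$. Define $\rho=\rho(r)>0$ by
\[
s(r)=\frac12-\frac{1}{2\pi\rho^2},
\qquad\text{that is,}\qquad
\pi\rho^2=\frac{r\sin r}{r\sin r+2\cos r}.
\]
This is possible because $s\leq a<\frac12$ on $S_a$. The first formula shows that $\rho'>0$ for $r>0$, and the second shows that $\rho/r$ is a smooth positive function of $r^2$ near $r=0$. So $(\rho,\theta)$ are smooth polar coordinates on the meridian disk of $S_a$, which becomes a disk $D_R=\{\rho\leq R\}$. In these coordinates, $\xi_{\rm rot}$ is the kernel of
\[
\beta=\frac{\rho^2}{2}\,(d\theta-s\,d\phi)=\frac{d\phi}{4\pi}+\frac{\rho^2}{2}\,d\Big(\theta-\frac\phi2\Big).
\]

Choose $\epsilon>0$ with $\epsilon R<\frac14$. The ellipse $E=\{\epsilon^{-2}y^2+\epsilon^2w^2\leq R^2\}$ then lies in the interior of $Q$. Regarding $\phi$ and $x$ as real variables, define a diffeomorphism $\Phi\colon D_R\times\R\to\R\times E$ by
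\[
y=\epsilon\rho\cos\Big(\theta-\frac\phi2\Big),\qquad
w=\frac{\rho}{\epsilon}\sin\Big(\theta-\frac\phi2\Big),\qquad
x=\frac{\phi}{4\pi}+\frac{yw}{2}.
\]
Then
\[
\Phi^*(dx-w\,dy)=\frac{d\phi}{4\pi}+\frac12\,\Phi^*(y\,dw-w\,dy)=\beta.
\]
Moreover, $\Phi$ conjugates $\phi\mapsto\phi+2\pi$ to $(x,y,w)\mapsto(x+\frac12,-y,-w)$, which is $\tilde\sigma$ because $w$ is an odd function of $z$. By \eqref{eqn:w}, $\Phi$ therefore descends to a contactomorphism from $S_a$ to $N$, and it takes the core to $K$.

The fibers on $\partial N$ correspond to the curves on which $\theta-\phi/2$ is constant, and these have class $2\lambda+\mu$. A change of framing shifts all slopes by a nonzero integer, so this property determines the framing, independently of $a$ and $\epsilon$.
\end{proof}

\subsection{The Overtwisted Disk}

Fix an integer $k\geq0$ and a number $a$ with $\frac{k}{2k+1}<a<\frac12$. Perform admissible transverse $\frac{k}{2k+1}$-surgery on $K$, using the neighborhood $N\cong S_a$ from Lemma~\ref{lem:nbhd}. Let $(M^*,\xi^*)$ be the result, and let $V^*\subset W^*\subset M^*$ be the pieces obtained from $V$ and $W$. The next lemma is {\bf (B)}.

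\begin{lemma}
\label{lem:solid}
The manifold $W^*$ is a solid torus.
\end{lemma}

\begin{proof}
The region $V-\operatorname{int}N$ is the mapping torus of the half turn on the annulus $Q-\operatorname{int}E$, so it is a thickened torus. Hence $V^*$ is a solid torus. In the homology of this thickened torus, the meridian of $V^*$ is $(2k+1)\lambda+k\mu$, while the core of $A$, being a fiber, is $2\lambda+\mu$. Up to sign, these classes have intersection number
\[
(2k+1)\cdot1-k\cdot2=1.
\]
Thus the core of $A$ is a longitude of $V^*$, and so $(V^*,A)\cong(A\times[0,1],A\times\{0\})$. It follows that $W^*=V^*\cup_AV'$ is the solid torus $V'$ with a collar attached along $A\subset\partial V'$, which is again a solid torus.
\end{proof}

\begin{proposition}
\label{prop:ot}
The contact manifold $(M^*,\xi^*)$ is overtwisted.
\end{proposition}

\begin{proof}
The thickened torus $T^2\times[\frac12,\frac32]$ embeds in $M_n$ and meets $W$ exactly in $\partial W=T^2\times\{\frac12\}$. It is disjoint from $N$, so it also lies in $M^*$, and $\xi^*=\ker\alpha_n$ on it.

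By Lemma~\ref{lem:solid}, $W^*$ has a meridian disk $D_0$. After an isotopy of $D_0$, we may assume that $\partial D_0=L\times\{\frac12\}$ for a straight simple closed curve $L\subset T^2$, and that $D_0$ is tangent to $\partial_z$ near its boundary. Let $\ell=p\,\partial_x+q\,\partial_y$ be the direction of $L$. There is a height $z_0\in(\frac12,\frac32]$ at which $\alpha_n(\ell)=0$. Indeed, if $q\neq0$, we solve $w(z_0)=p/q$ and use \eqref{eqn:w}; if $q=0$, we take $z_0=\frac32$. Now
\[
D=D_0\cup\big(L\times[\tfrac12,z_0]\big)
\]
is a smoothly embedded disk in $M^*$. Along $\partial D=L\times\{z_0\}$, its tangent plane is spanned by $\ell$ and $\partial_z$, and both vectors lie in $\ker\alpha_n$. So $D$ is an overtwisted disk.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:examples} and~\ref{thm:main}]
The three parts of Theorem~\ref{thm:examples} are Lemma~\ref{lem:manifold}, Proposition~\ref{prop:utight} and Proposition~\ref{prop:ot}. By part (1), the closed manifolds $M_n$ are pairwise non-homeomorphic. By part (2) and Theorem~\ref{thm:bennequin}, each $\xi_n$ is universally tight. By part (3), each $(M_n,\xi_n)$ contains a transverse knot with an overtwisted admissible transverse surgery. This proves Theorem~\ref{thm:main}.
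\end{proof}

\end{document}
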